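\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\indeg}{\operatorname{indeg}}

\begin{document}

\title[Symbolic blowup algebras and arithmetic sequences]{Symbolic blowup algebras and invariants of monomial curves defined by arithmetic sequences}
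\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic Rees algebra, Cohen-Macaulay, Gorenstein, monomial curve, resurgence}
\subjclass[2020]{Primary: 13A30, 13H10, 13P10}

\begin{abstract}
Let $d,a\geq 2$ and $h,m\geq 1$ be integers with $\gcd(a,m)=1$, and let $\p$ be the ideal of the monomial curve in $\mathbb A^d_\kk$ with exponents $a,\ ha+m,\ \ldots,\ ha+(d-1)m$. Over any field $\kk$, we determine an initial ideal of every symbolic power $\p^{(n)}$. We prove that the symbolic Rees algebra $\R_s(\p)$ is Noetherian and Cohen-Macaulay, that $G_s(\p)$ is Gorenstein, and that $\R_s(\p)$ is Gorenstein exactly when $d\leq 3$. D'Cruz and Masuti treated the case $a=d$, $h=1$. The statements on the two algebras hold, more generally, for every reduced curve on the cone over a rational normal curve. We also compute the resurgence for all $a\geq d\geq3$, the Waldschmidt constant, and the regularity of $\p^{(n)}$ for $a\geq 2d-2$.
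\end{abstract}

\maketitle

\section{Introduction}

For a radical ideal $I$ of a Noetherian ring $R$, the $n$-th symbolic power is $I^{(n)}=\bigcap_{\q}(I^nR_\q\cap R)$, where $\q$ runs over the minimal primes of $I$. The symbolic blowup algebras of $I$ are
\[
\R_s(I)=\bigoplus_{n\geq0}I^{(n)}t^n \qquad\text{and}\qquad G_s(I)=\bigoplus_{n\geq 0}I^{(n)}/I^{(n+1)}.
\]
Fix a field $\kk$ and integers $d,a\geq2$ and $h,m\geq1$ with $\gcd(a,m)=1$. Put $c=d-1$ and $R=\kk[[z,x_1,\ldots,x_c]]$. Our main object is the kernel $\p$ of the map
\begin{equation}\label{curve}
R\longrightarrow\kk[[\lambda]],\qquad z\mapsto\lambda^a,\qquad x_i\mapsto\lambda^{ha+im}\quad(1\leq i\leq c).
\end{equation}
The exponents form an arithmetic sequence if $h=1$, and a generalized arithmetic sequence in general. The curve has multiplicity $a$, and it has embedding dimension $d$ when $a\geq d$.

Cowsik \cite{cowsik} showed that a one-dimensional prime of a regular local ring is a set-theoretic complete intersection if its symbolic Rees algebra is Noetherian. Criteria for Noetherianness were then found by Huneke \cite{huneke} and Morales \cite{morales}. The property can fail for monomial curves in $\mathbb A^3$ \cite{gnw}, and Kurano \cite{kurano} recently gave such an example of multiplicity five. For the curve \eqref{curve} with $a=d$ and $h=1$, Goto \cite{goto} proved that $\R_s(\p)$ is Noetherian and asked whether it is Cohen-Macaulay for $d\geq5$. D'Cruz and Masuti \cite{DM} answered this affirmatively. They also proved that $G_s(\p)$ is Gorenstein, and for $d=3$ they computed the resurgence, the Waldschmidt constant and the regularity. D'Cruz \cite{dcruz1,dcruz2} extended these results to arithmetic sequences with $d=3$ and $a$ odd. For $d\geq4$ and $a>d$ we know of no earlier general result, even on Noetherianness.

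In this paper we remove both restrictions $a=d$ and $h=1$. \emph{For all $a,d,h,m$ and every field, $\R_s(\p)$ is Noetherian and Cohen-Macaulay, $G_s(\p)$ is Gorenstein, and $\R_s(\p)$ is Gorenstein if and only if $d\leq3$} (Theorem~\ref{main}). The same theorem covers every reduced curve, monomial or not, on the cone over a rational normal curve. It rests on a description of an initial ideal of $\p^{(n)}$ by at most $d-1$ linear inequalities (Theorem~\ref{initial p}). In \cite{DM} the algebra $\R_s(\p)$ is generated in degrees at most $d-1$. For general $a$ no bound in terms of $d$ exists (Corollary~\ref{unbounded}).

One cannot allow an arbitrary extra term in the sequence. Gonz\'alez and Karu \cite[Table~1]{GK} showed that, in characteristic zero, the blowup of $\mathbb P(12,13,30,47)$ at a general point has a Cox ring which is not finitely generated. Hence the symbolic Rees algebra of the curve with exponents $12,13,30,47$ is not Noetherian, although $13,30,47$ is an arithmetic sequence.

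Our description also gives the invariants studied in \cite{DM,dcruz2} in higher dimension. For $a\geq d\geq3$ the resurgence, in the sense of Bocci and Harbourne \cite{BH}, is
\begin{equation}\label{rho}
\rho(\p)=\max\left\{\frac ca\left\lceil\frac ac\right\rceil,\ \theta\right\},\qquad\text{where}\quad
\theta=\begin{cases}\dfrac{2c}{c+2}&\text{if $c$ is even},\\[2ex] \dfrac{2c-2+4/a}{c+1}&\text{if $c$ is odd}\end{cases}
\end{equation}
(Theorem~\ref{resurgence}). The Waldschmidt constant is the value of an explicit linear program, which we solve for $h=1$ (Theorem~\ref{waldschmidt}). We give the regularity of all $\p^{(n)}$ for $a\geq2d-2$ (Theorem~\ref{regularity}). For smaller $a$ the regularity is determined by the Hilbert series, which we know, but we do not obtain a closed formula.

The method is to regard the curve as a family of $a$ points on a rational normal curve, which collide at $z=0$. For distinct points, finite generation of the Cox ring is due to Castravet and Tevelev \cite{CT}, and the Hilbert functions of fat points were found in \cite{CG,LPS}. We show that the lexicographic initial ideals of the uniform fat point schemes do not depend on the points, even when they collide, and that together they form a normal semigroup ring. The inequalities which appear are, after reindexing, those describing the Chari-Venkatesh basis of a fusion product of equal $\mathfrak{sl}_2$-modules \cite[Section~6]{CV}; see also \cite{FF}, and \cite{FFL} for the connection with Gr\"obner bases. The recursion in Lemma~\ref{count} is a numerical form of their exact sequences, but our proofs use no representation theory. The final comparison of lengths modulo $z$ follows \cite{DM}.

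Section~2 contains preliminaries on the rational normal curve. In Section~3 we bound the initial ideals from above, and in Section~4 we show that the bound is exact. Section~5 passes from points to curves. The main theorem and the computation of the invariants are in Section~6.

\section{Preliminaries}

In Sections 2--4, $K$ is any field, $c\geq1$ and $P=K[x_0,\ldots,x_c]$. For $\alpha\in\N^{c+1}$ put $|\alpha|=\sum\alpha_i$ and $w(\alpha)=\sum i\alpha_i$. We write $[M]_D$ for the component of degree $D$ of a graded module $M$.

\subsection{The rational normal curve}
Let $\cc\subset P$ be the ideal of the rational normal curve $C$. It is generated by the $2\times2$ minors of
\[
\begin{pmatrix}x_0&x_1&\cdots&x_{c-1}\\ x_1&x_2&\cdots&x_c\end{pmatrix}.
\]
For a form $F\in P$ let $F^\flat=F(1,x_1,\ldots,x_c)$. In $K[x_1,\ldots,x_c]$, with the convention $x_0=1$, put
\[
u=x_1,\qquad y_i=x_i-2ux_{i-1}+u^2x_{i-2}\quad(2\leq i\leq c).
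\]
Since $y_i-x_i$ involves only $x_1,\ldots,x_{i-1}$, the elements $u,y_2,\ldots,y_c$ form a system of variables. The ideal $(y)=(y_2,\ldots,y_c)$ equals $(x_2-u^2,\ldots,x_c-u^c)$. There is a unique expansion
\begin{equation}\label{expansion}
F^\flat=\sum_\beta f_\beta(u)\,y^\beta .
\end{equation}
For $F\neq0$ let $\ord F$ be the least $|\beta|$ with $f_\beta\neq0$. Thus $\ord F\geq r$ if and only if $F\in\cc^{(r)}$.

\begin{lemma}\label{bezout}
Let $F\neq0$ be a form of degree $D$. Put $j=\ord F$, and let $e$ be the degree of $F$ in $x_c$.
\begin{enumerate}
\item If $|\beta|=j$, then $\deg f_\beta\leq(c-1)(D-j)+\min\{e,D-j\}-2j$. In particular, $\deg f_\beta\leq cD-(c+2)j$.
\item If $x^\alpha$ occurs in $F$ and $\alpha_c=e$, then $j\leq D-\alpha_{c-1}-\alpha_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum b_\gamma x^\gamma$ and
$F(1+\epsilon X_0,u+\epsilon X_1,\ldots,u^c+\epsilon X_c)=\sum_l\Phi_l\epsilon^l$, where $\Phi_l\in K[u,X]$. Then
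\begin{equation}\label{phi}
\Phi_l=\sum_\gamma\ \sum_{\delta\leq\gamma,\ |\delta|=D-l}b_\gamma\binom\gamma\delta u^{w(\delta)}X^{\gamma-\delta}.
\end{equation}
Here $w(\delta)\leq(c-1)|\delta|+\delta_c$, with equality if and only if $\delta_i=0$ for all $i<c-1$.

On the other hand, $\sum\Phi_l\epsilon^l=(1+\epsilon X_0)^DF^\flat(\xi_1,\ldots,\xi_c)$ with $\xi_i=(u^i+\epsilon X_i)/(1+\epsilon X_0)$. We have $\xi_1=u+O(\epsilon)$ and
\[
y_i(\xi)=\frac{u^{i-2}(u-\xi_1)^2+\epsilon(X_i-2\xi_1X_{i-1}+\xi_1^2X_{i-2})}{1+\epsilon X_0}=\epsilon Y_i+O(\epsilon^2),
\]
where $Y_i=X_i-2uX_{i-1}+u^2X_{i-2}$. Hence $\Phi_l=0$ for $l<j$, and $\Phi_j=\sum_{|\beta|=j}f_\beta(u)Y^\beta$.

(1) The term of $Y^\beta$ of highest degree in $u$ is $u^{2j}X_0^{\beta_2}\cdots X_{c-2}^{\beta_c}$. These monomials are distinct, so $\deg_u\Phi_j=2j+\max_{|\beta|=j}\deg f_\beta$. Now use \eqref{phi}, in which $\delta_c\leq\min\{e,D-j\}$.

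(2) Let $\delta=(0,\ldots,0,\alpha_{c-1},\alpha_c)$ and $l=D-|\delta|$. Suppose that $(\gamma,\delta')$ contributes to the monomial $u^{w(\delta)}X^{\alpha-\delta}$ in \eqref{phi}. Then $|\delta'|=|\delta|$, $\delta'_c\leq e$ and $w(\delta')=(c-1)|\delta|+e$. This forces $\delta'=\delta$ and $\gamma=\alpha$. So this monomial has coefficient $b_\alpha\neq0$ in $\Phi_l$, and $j\leq l$.
\end{proof}

The next lemma is needed only for the resurgence and the regularity.

\begin{lemma}\label{lifting}
Let $c\geq2$, $|\beta|=j$, $D\geq2j+1$ and $0\leq s\leq cD-(c+2)j$. Then there is a form $F\in\cc^j$ of degree $D$ with $F^\flat\equiv u^sy^\beta$ modulo $(y)^{j+1}$.
\end{lemma}

\begin{proof}
Write $[s,i]=u^sy_{i+2}$ for $0\leq i\leq c-2$. From $x_{l+1}-ux_l=\sum_{i<l}[l-1-i,i]$ we get, for $0\leq p\leq p'\leq c-2$,
\[
(x_px_{p'+2}-x_{p+1}x_{p'+1})^\flat\equiv\sum_{i=p}^{p'}[p+p'-i,\,i]\pmod{(y)^2}.
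\]
Let $W$ be the span of the right-hand sides. It contains $[i,i]$ and $[s,i]+[i,s]$ for $0\leq s,i\leq c-2$.

We claim that $W+uW$ contains $[s,i]$ for all $0\leq s\leq c-1$. This is clear if $s-i\in\{0,1\}$. If $s<i$, then $[s,i]+[i,s]\in W$. If $s\geq i+2$, then $[s,i]+[i+1,s-1]\in uW$. In both cases the second summand has a smaller value of $|s-i-\frac12|$, and the claim follows by induction.

By the claim and induction on $j$, the space $W^j+uW^j$ contains $u^sy^\beta$ for $|\beta|=j$ and $s\leq(c-2)j+1$. Modulo $(y)$, the forms of degree $D-2j\geq1$ give all $u^{s'}$ with $s'\leq c(D-2j)$. Multiplying, we reach every $s\leq(c-2)j+c(D-2j)=cD-(c+2)j$.
\end{proof}

\subsection{Fat divisors on the rational normal curve}
Let $g\in K[u]$ be monic of degree $a\geq2$. For $n\geq1$ let $I_n=I_n(g)\subset P$ be the ideal spanned by the forms $F$ with $F^\flat\in(g,y)^n$. In terms of \eqref{expansion}, the condition is
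\begin{equation}\label{divisibility}
g^{\,n-|\beta|}\ \text{ divides }\ f_\beta\qquad\text{whenever }|\beta|<n.
\end{equation}
Put $I_n=P$ for $n\leq0$. If $g$ has distinct roots $u_1,\ldots,u_a$ in $K$, then $I_n$ consists of the forms vanishing to order at least $n$ at the points $(1:u_i:\cdots:u_i^c)$.

The element $x_0$ is a nonzerodivisor on $P/I_n$. The map $F\mapsto F^\flat$ identifies $[P/I_n]_D$ with a subspace $E_D$ of $E=K[u,y]/(g,y)^n$, and these subspaces increase to $E$. Let $\bar I_n$ be the image of $I_n$ in $\bar P=P/(x_0)$. Then
\begin{equation}\label{colength}
[\bar P/\bar I_n]_D\cong E_D/E_{D-1}\qquad\text{and}\qquad\dim_K\bar P/\bar I_n=\dim_KE=a\binom{n+c-1}{c}.
\end{equation}

\subsection{Known results}\label{known}
We use the following facts.
\begin{enumerate}
\item[(A)] Let $B$ be a graded subalgebra of a polynomial ring whose initial algebra, for some monomial order, is finitely generated. Then $B$ is finitely generated. It is Cohen-Macaulay, respectively Gorenstein, if the initial algebra is \cite[Corollary~2.3]{CHV}.
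\item[(B)] Let $\Gamma$ be the set of lattice points of a pointed cone on which finitely many given integral linear forms are nonnegative. Then $K[\Gamma]$ is finitely generated and Cohen-Macaulay. If all the forms take the value $1$ at some lattice point $\gamma_0$, then the interior points of $\Gamma$ are $\gamma_0+\Gamma$, and so $K[\Gamma]$ is Gorenstein. These are theorems of Gordan, Hochster, Danilov and Stanley \cite[Sections~6.1 and~6.3]{BrH}.
\item[(C)] $[\cc^{(r)}]_D=[\cc^r]_D$ for $D\geq2r$ \cite[Theorem~3.16]{conca}. This is used only for the resurgence.
\end{enumerate}

\section{Monomial ordering and initial ideals}

We order the monomials of $P$ lexicographically, with $x_c>\cdots>x_1>x_0$. We write $LM(F)$ for the leading monomial of $F$ and $LI(I)$ for the initial ideal of $I$.

\begin{definition}\label{def J}
For $0\leq i<\min\{c,a-1\}$ put
\[
\nu_i(\alpha)=(a-2)\sum_{j<i}\alpha_j+i\alpha_i+(i+1)\alpha_{i+1}+a\sum_{j>i+1}\alpha_j .
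\]
For $n\in\Z$, let $J_n\subseteq P$ be the ideal spanned by the monomials $x^\alpha$ with $\nu_i(\alpha)\geq an$ for all these $i$.
\end{definition}

It is often convenient to use instead
\[
L_i(\alpha)=a|\alpha|-\nu_i(\alpha)=2\sum_{j<i}\alpha_j+(a-i)\alpha_i+(a-i-1)\alpha_{i+1}.
\]
Thus
\begin{equation}\label{L form}
x^\alpha\in J_n\iff L_i(\alpha)\leq ak\ \text{ for all }i,\qquad\text{where }k=|\alpha|-n.
\end{equation}

\begin{proposition}\label{upper}
For all $n$ we have $LI(I_n)\subseteq J_n$.
\end{proposition}

\begin{proof}
We use induction on $c$. We may assume $n\geq1$. Let $F\in I_n$ be a form of degree $D$ with $LM(F)=x^\alpha$. Then $e=\alpha_c$ is the degree of $F$ in $x_c$.

Suppose first that $i\leq c-2$. Let $G\in K[x_0,\ldots,x_{c-1}]$ be the coefficient of $x_c^e$ in $F$. Then $G^\flat$ is the coefficient of $y_c^e$ in $F^\flat$. By \eqref{divisibility}, $G$ lies in the ideal $I_{n-e}$ of $K[x_0,\ldots,x_{c-1}]$. Since $LM(F)=x_c^eLM(G)$, the induction hypothesis gives $\nu_i(\alpha)\geq ae+a(n-e)=an$.

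It remains to treat $i=c-1$, which occurs only when $c\leq a-1$. Let $j=\ord F$, and choose $\beta$ with $|\beta|=j$ and $f_\beta\neq0$. By \eqref{divisibility} we have $a(n-j)\leq\deg f_\beta$, and this is trivially true if $j\geq n$. Lemma~\ref{bezout}(1) gives
\[
an\leq(c-1)D+\alpha_c+(a-c-1)j.
\]
As $a-c-1\geq0$, Lemma~\ref{bezout}(2) allows us to replace $j$ by $D-\alpha_{c-1}-\alpha_c$. The right-hand side then becomes $\nu_{c-1}(\alpha)$.
\end{proof}

\section{Counting the monomials of $J_n$}

We first prove $LI(I_n)=J_n$ for $c=a-1$, by a count. The case $c<a-1$ then follows by elimination.

\begin{lemma}\label{count}
Let $k\geq0$. Exactly $(k+1)^a$ vectors $\alpha\in\N^a$ satisfy $L_i(\alpha)\leq ak$ for $0\leq i\leq a-2$.
\end{lemma}

\begin{proof}
Write $M\geq0$ as a sum of $s$ nonnegative integers which differ by at most one. Let $B_s(M)$ be the product of these integers, each increased by one. For $0\leq b\leq M/a$, let $N_a(M,b)$ be the number of $\alpha\in\N^a$ with $\alpha_0\leq b$ and $L_i(\alpha)\leq M$ for all $i$. We show by induction on $a$ that
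\begin{equation}\label{N formula}
N_a(M,b)=(b+1)B_{a-1}(M-b).
\end{equation}
The lemma is the case $M=ak$, $b=k$, because $L_0(\alpha)\leq ak$ forces $\alpha_0\leq k$.

For $a=2$ we have $N_2(M,b)=\sum_{s=0}^b(M-2s+1)=(b+1)(M-b+1)$. Let $a\geq3$, and count the vectors with $\alpha_0=b$. The condition on $L_0$ says that $\alpha_1\leq b':=\lfloor(M-ab)/(a-1)\rfloor$. For $i\geq1$, $L_i(\alpha)-2b$ is the form $L_{i-1}$, for the parameter $a-1$, evaluated at $(\alpha_1,\ldots,\alpha_{a-1})$. Put $\kappa=b+b'=\lfloor(M-b)/(a-1)\rfloor$ and $B=B_{a-2}(M-b-\kappa)$. By induction the number of these vectors is
\[
N_{a-1}(M-2b,b')=(\kappa-b+1)B.
\]
Now $\kappa$ is the smallest of the $a-1$ summands of $M-b$. Hence $B_{a-1}(M-b)=(\kappa+1)B$ and $B_{a-1}(M-b+1)=(\kappa+2)B$. Therefore
\[
(\kappa-b+1)B=(b+1)B_{a-1}(M-b)-bB_{a-1}(M-b+1).
\]
Summing over the values of $\alpha_0$ gives \eqref{N formula}.
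\end{proof}

\begin{lemma}\label{lower}
If $c\geq a-1$, then
\[
\dim_K[I_n]_D\geq\#\{\beta\in\N^{c+1}:\ |\beta|=D,\ \ \beta_0,\ldots,\beta_{a-1}\leq D-n\}.
\]
\end{lemma}

\begin{proof}
The space $[I_n]_D$ is the kernel of the map sending $F$ to the remainders of the $f_\beta$ modulo $g^{n-|\beta|}$. The entries of its matrix are polynomials in the coefficients of $g$, and the rank cannot increase under specialization. So we may extend $K$ and assume that $g=\prod(u-u_i)$ with algebraically independent $u_i$. The $a$ points $(1:u_i:\cdots:u_i^c)$ are then linearly independent, and we take them as coordinate points. A form of degree $D$ vanishes to order at least $n$ at a coordinate point exactly when its degree in the corresponding variable is at most $D-n$.
\end{proof}

\begin{theorem}\label{initial}
For every field $K$, every monic $g\in K[u]$ of degree $a\geq2$, and all $c\geq1$ and $n\in\Z$, we have $LI(I_n(g))=J_n$.
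\end{theorem}

\begin{proof}
By Proposition~\ref{upper} it suffices to show that $J_n\subseteq LI(I_n)$. By \eqref{L form}, $[J_n]_D=0$ for $D<n$. So we fix $k\geq0$ and consider the spaces $[J_{D-k}]_D$.

\emph{Case $c=a-1$.} Lemma~\ref{lower} and Proposition~\ref{upper} give
\begin{equation}\label{sandwich}
\#\{\beta\in\{0,\ldots,k\}^a:|\beta|=D\}\leq\dim[I_{D-k}]_D\leq\#\{\alpha\in\N^a:|\alpha|=D,\ L_i(\alpha)\leq ak\text{ for all }i\}.
\end{equation}
Summed over $D$, both outer terms give $(k+1)^a$, by Lemma~\ref{count}. Hence equality holds for every $D$.

\emph{Case $c\geq a$.} The forms $L_i$ do not involve $\alpha_a,\ldots,\alpha_c$. So the equality of the outer terms of \eqref{sandwich}, in all degrees, shows that the lower bound in Lemma~\ref{lower} equals $\dim[J_n]_D$.

\emph{Case $c<a-1$.} Let $I_n'$ and $J_n'$ be the corresponding ideals of $K[x_0,\ldots,x_{a-1}]$. By \eqref{divisibility}, $I_n=I_n'\cap P$. Let $x^\alpha\in J_n$, and extend $\alpha$ by zeros. We have
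\[
\nu_i(\alpha)-\nu_{i-1}(\alpha)=(a-i-1)(\alpha_{i-1}-\alpha_{i+1}),
\]
which is nonnegative for $c\leq i\leq a-2$. Hence $x^\alpha\in J_n'$. By the first case $x^\alpha=LM(F)$ for some $F\in I_n'$. Since the order is lexicographic, $F\in P$.
\end{proof}

\begin{corollary}\label{algebras}
The algebra $\R(g)=\bigoplus_{n\geq0}I_nt^n$ is finitely generated and Cohen-Macaulay, and it is Gorenstein if $c=2$. The ring $G(g)=\bigoplus_{n\geq0}I_n/I_{n+1}$ is Gorenstein.
\end{corollary}

\begin{proof}
Let $\R'(g)=\bigoplus_{n\in\Z}I_nt^n$. A nonzero form $F\in I_n$ has degree $D\geq n$. So $Ft^n\mapsto Fs^{D-n}$ embeds $\R'(g)$ in the polynomial ring $P[s]$ as a graded subalgebra. By Theorem~\ref{initial} and \eqref{L form}, its lexicographic initial algebra is the semigroup ring of
\[
\{(\alpha,k)\in\Z^{c+2}:\ \alpha_j\geq0\text{ for all }j,\quad ak-L_i(\alpha)\geq0\text{ for all }i\}.
\]
Since $L_i(1,\ldots,1)=2a-1$, all the defining forms take the value $1$ at $\gamma_0=((1,\ldots,1),2)$. By (A) and (B), $\R'(g)$ is Gorenstein. Hence so is $G(g)=\R'(g)/(t^{-1})$.

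For $\R(g)$ we add the inequality $|\alpha|-k\geq0$. The new form takes the value $c-1$ at $\gamma_0$, and (A) and (B) apply again.
\end{proof}

\section{The symbolic powers of $\p$}

Let $A=\kk[[z]]$, $K=\kk((z))$ and $R=\kk[[z,x_1,\ldots,x_c]]$. Let $h\geq1$, and let $g\in A[u]$ be monic of degree $a$ and squarefree in $K[u]$. Define $\p(g,h)$ as the kernel of the continuous $A$-algebra map
\[
R\longrightarrow A[u]/(g),\qquad x_i\mapsto z^hu^i .
\]
The image is reduced, finite and free over $A$, and it becomes $K[u]/(g)$ on inverting $z$. So $\p(g,h)$ is a radical ideal of dimension one, and $z$ is a parameter of multiplicity $a$ modulo it.

The ideal of the monomial curve \eqref{curve} is $\p(u^a-z^m,h)$. Indeed, $z\mapsto\lambda^a$, $u\mapsto\lambda^m$ embeds $A[u]/(u^a-z^m)$ in $\kk[[\lambda]]$, because $\gcd(a,m)=1$. The next lemma gives further examples.

\begin{lemma}\label{cone}
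Let $\p\subset\kk[[x_0,\ldots,x_c]]$ be a radical ideal of dimension one containing $\cc$. After a finite separable extension of $\kk$ and a linear change of variables, $\p=\p(g,1)$ for some $g$ of degree $a\geq1$, with $z=x_0$.
\end{lemma}

\begin{proof}
Let $V$ be the normalization of a branch of the curve. It is a discrete valuation ring. The images of the $x_i$ define a point of $C\cong\mathbb P^1$ over the fraction field of $V$, and this point specializes to a closed point of $C$. The group $GL_2(\kk)$ acts linearly on the variables and preserves $\cc$. So, enlarging $\kk$ if it is finite, we may assume that none of these finitely many closed points is $(0:\cdots:0:1)$.

Then on each branch $x_0\neq0$ and $x_i=x_0u^i$ with $u\in V$. Hence $R/\p$ is finite and free over $A=\kk[[x_0]]$. The reduced $K$-algebra $(R/\p)[1/x_0]$ is generated by $u=x_1/x_0$, which is integral over $A$. Take for $g$ the minimal polynomial of $u$ over $K$.
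\end{proof}

From now on $a\geq2$ and $\p=\p(g,h)$. Let $\bar g\in\kk[u]$ be the reduction of $g$ modulo $z$. We write $P$, $I_n$, $\bar P$ and $\bar I_n$ for the objects of Section~2 attached to $\kk$ and $\bar g$. Let $\I_n\subset A[x_0,\ldots,x_c]$ be the ideal spanned by the forms satisfying \eqref{divisibility} in $A[u]$. Finally, let $\sigma:A[x_0,\ldots,x_c]\to R$ be the substitution $x_0\mapsto z^h$, and put $\bar R=R/(z)$.

\begin{theorem}\label{symbolic}
For all $n\geq1$:
\begin{enumerate}
\item the reduction of $\I_n$ modulo $z$ is $I_n$;
\item $\p^{(n)}=\sigma(\I_n)R$, and $\p^{(n)}\bar R=\bar I_n\bar R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $g$ is monic, $\I_n$ is the contraction of the ideal $I_n(g)$ of $K[x_0,\ldots,x_c]$. So $[\I_n]_D$ is a direct summand of the free $A$-module of forms of degree $D$. By Theorem~\ref{initial} over $K$, its rank is $\dim[J_n]_D$. Its reduction lies in $[I_n]_D$, which has the same dimension by Theorem~\ref{initial} over $\kk$.

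(2) Let $F\in\I_n$ be a form of degree $D$. Then $\sigma(F)=z^{hD}F^\flat(x_1/z^h,\ldots,x_c/z^h)$. The substitution $x_i\mapsto x_i/z^h$ sends $g(u)$ and the $y_i$ into $\p R[1/z]$. Hence $\sigma(F)\in\p^nR[1/z]\cap R\subseteq\p^{(n)}$.

By (1), the image of $\sigma(\I_n)R$ in $\bar R$ is $\bar I_n\bar R$. By \eqref{colength} it has colength $a\binom{n+c-1}{c}$. On the other hand, $z$ is a nonzerodivisor on $R/\p^{(n)}$, and $R_\q$ is regular of dimension $c$ for each minimal prime $\q$ of $\p$. The associativity formula gives
\[
\ell\big(R/(\p^{(n)},z)\big)=\sum_\q e(z;R/\q)\,\ell(R_\q/\q^nR_\q)=a\binom{n+c-1}{c}.
\]
So the two ideals have the same image in $\bar R$. It follows that $\p^{(n)}=\sigma(\I_n)R+z\p^{(n)}$, and Nakayama's lemma applies.
\end{proof}

Now let $\p$ be the ideal of the monomial curve \eqref{curve}. Give $T=\kk[z,x_1,\ldots,x_c]$ the weights $\wt z=a$ and $\wt x_i=ha+im$. The ideal $\p^{(n)}\cap T$ is weighted homogeneous. It is the $n$-th symbolic power of $\p\cap T$, and it generates $\p^{(n)}$. When working in $T$ we denote it by $\p^{(n)}$ as well.

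Order the monomials $z^ex_1^{\alpha_1}\cdots x_c^{\alpha_c}$ first by weight. Among monomials of equal weight, the one with the smaller value of $e+h(\alpha_1+\cdots+\alpha_c)$ is the larger. Break ties lexicographically, with $x_c>\cdots>x_1>z$.

\begin{theorem}\label{initial p}
For all $n\geq1$ we have $LI(\p^{(n)})=\sigma(J_n)T$. That is, $z^ex_1^{\alpha_1}\cdots x_c^{\alpha_c}\in LI(\p^{(n)})$ if and only if
\[
\nu_i(\lfloor e/h\rfloor,\alpha_1,\ldots,\alpha_c)\geq an\qquad\text{for }0\leq i<\min\{c,a-1\}.
\]
\end{theorem}

\begin{proof}
Here $g=u^a-z^m$ and $\bar g=u^a$. The ideal $I_n$ is homogeneous for both $|\alpha|$ and $w(\alpha)$. Given $x^\alpha\in J_n$, choose a bihomogeneous $F\in I_n$ with $LM(F)=x^\alpha$. Lift it to a form $F+zF_1\in\I_n$ of the same degree. The conditions \eqref{divisibility} respect the grading $\deg z=a$, $\deg x_i=im$. So we may take the lift homogeneous for this grading, and it is then a polynomial. The element $\sigma(F+zF_1)\in\p^{(n)}$ is weighted homogeneous with leading monomial $\sigma(x^\alpha)$. Thus $\sigma(J_n)T\subseteq LI(\p^{(n)})$.

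Put $\wt x_0=ha$, and let $H(Z)$ be the weighted Hilbert series of $\bar P/\bar I_n$. By Theorem~\ref{symbolic}, $T/\p^{(n)}$ has Hilbert series $H(Z)/(1-Z^a)$. By Theorem~\ref{initial}, $P/J_n$ has Hilbert series $H(Z)/(1-Z^{ha})$. Since $T$ is free over $\sigma(P)$ with basis $1,z,\ldots,z^{h-1}$, the series of $T/\sigma(J_n)T$ is also $H(Z)/(1-Z^a)$.
\end{proof}

\section{Applications}

\subsection{Cohen-Macaulayness and Gorensteinness of the symbolic blowup algebras}

\begin{theorem}\label{main}
Let $\kk$ be any field and $d=c+1\geq2$. Let $\p$ be one of the following:
\begin{enumerate}
\item[(a)] the ideal of the monomial curve \eqref{curve}, or more generally any ideal $\p(g,h)$;
\item[(b)] a radical ideal of dimension one in $\kk[[x_0,\ldots,x_c]]$ containing $\cc$.
\end{enumerate}
Then:
\begin{enumerate}
\item $\R_s(\p)$ is Noetherian and Cohen-Macaulay;
\item $G_s(\p)$ is Gorenstein;
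\item $\R_s(\p)$ is Gorenstein if and only if $d\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Symbolic powers commute with finite separable extensions of $\kk$, and the properties in question ascend and descend along them. By Lemma~\ref{cone} it is therefore enough to treat (a). If $a=1$, then $R/\p$ is regular and the assertions are classical. Let $a\geq2$.

The element $z$ is a nonzerodivisor on each $R/\p^{(n)}$, and $x_0$ is a nonzerodivisor on each $P/I_n$. So $z$ is regular on $\R_s(\p)$ and $G_s(\p)$, and $x_0$ is regular on $\R(\bar g)$ and $G(\bar g)$. Moreover, Theorem~\ref{symbolic} gives
\begin{align*}
\R_s(\p)/(z)&\cong\bigoplus_{n\geq0}\bar I_n\bar R\cong\big(\R(\bar g)/(x_0)\big)\otimes_{\bar P}\bar R,\\
G_s(\p)/(z)&\cong\bigoplus_{n\geq0}\bar I_n/\bar I_{n+1}\cong G(\bar g)/(x_0).
\end{align*}
By Corollary~\ref{algebras}, $\R_s(\p)/(z)$ is a finitely generated $\bar R$-algebra. Lifts of homogeneous generators generate $\R_s(\p)$ over $R$, by Nakayama's lemma applied to each $\p^{(n)}$. Thus both algebras are Noetherian.

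The Cohen-Macaulay and Gorenstein properties of these rings can be tested at the homogeneous maximal ideal. They are not affected by completion, or by factoring out a regular element. Hence (1), (2) and the case $d=3$ of (3) follow from Corollary~\ref{algebras}.

If $d=2$, then $\p$ is principal and $\R_s(\p)$ is a polynomial ring over $R$. If $d\geq4$, localize at a minimal prime of $\p$. We obtain the Rees algebra of the maximal ideal of a regular local ring of dimension $c\geq3$. It is defined by the $2\times2$ minors of a $2\times c$ matrix and has type $c-1>1$.
\end{proof}

For $a=d$ and $h=1$ this recovers the theorem of \cite{DM}, except that the trivial case $d=2$ has to be added to the Gorenstein cases listed there.

\subsection{Computation of resurgence}
The resurgence of $\p$ is $\rho(\p)=\sup\{n/r:\p^{(n)}\not\subseteq\p^r\}$. In this subsection $\p=\p(g,h)$ and $a>c\geq2$. Put $q=\lceil a/c\rceil\geq2$. Write $c=2s+b$ with $b\in\{0,1\}$. The number $\theta$ of \eqref{rho} is then
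\[
\theta=\frac{2(sa+b)}{(s+1)a}.
\]
Let $\rho_0=\max\{cq/a,\theta\}$, so that $\rho_0\geq1$.

For $\alpha\in\N^{c+1}$ put $\tau_i=\alpha_0+\cdots+\alpha_i$ and $\tau_{-1}=0$. If $x^\alpha\in J_n$ and $k=|\alpha|-n$, then \eqref{L form} gives
\begin{equation}\label{tau}
\tau_0\leq k\qquad\text{and}\qquad(a-i-1)\tau_{i+1}+\tau_i-(a-i-2)\tau_{i-1}\leq ak\quad(0\leq i<c).
\end{equation}

\begin{lemma}\label{degree bounds}
Let $F\in\I_n$ be a nonzero form of degree $D$, and let $j=\ord F$. Then
\[
2n\leq\rho_0D\qquad\text{and}\qquad qn\leq\rho_0\big(D+(q-2)j\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{upper} over $K$, we have $LM(F)=x^\alpha\in J_n$. If $a=c+1$, then $q=2$ and $an\leq\nu_{c-1}(\alpha)\leq cD$. This is the first inequality. Let $a\geq c+2$. Since $\tau_i\geq\tau_{i-1}$, \eqref{tau} gives
\[
(a-l)\tau_l\leq ak+(a-l-2)\tau_{l-2}\qquad(1\leq l\leq c).
\]
By induction on $s'$ we get $\tau_{b+2s'}\leq(s'+1)ak/(a-b)$ for $0\leq s'\leq s$. For $s'=s$ this reads $(a-b)D\leq(s+1)a(D-n)$, that is, $2n\leq\theta D$.

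We turn to the second inequality. If $2j\geq D$, then $D+(q-2)j\geq qD/2$, and it follows from the first. Let $2j<D$. By \eqref{divisibility} and Lemma~\ref{bezout}(1), $a(n-j)\leq cD-(c+2)j$. Therefore
\[
qn\leq\frac{cq}{a}(D-2j)+\frac{a+c-2}{a}\,qj .
\]
It remains to check that $(a+c-2)/a\leq\rho_0$. If $a=c+1$, this number is less than $cq/a$. If $a\geq c+2$, it is at most $\theta$. Indeed, the difference $\theta-(a+c-2)/a$ equals
\[
\frac{(c-2)(a-c-2)}{a(c+2)}\quad\text{for even }c,\qquad\frac{(c-3)(a-c-2)}{a(c+1)}\quad\text{for odd }c.\qedhere
\]
\end{proof}

\begin{lemma}\label{containment}
Let $F\in\I_r$ be a nonzero form of degree $D\geq2r$ with $D+(q-2)\ord F>qr$. Then $F\in\I_1^{\,r}$.
\end{lemma}

\begin{proof}
We use descending induction on $j=\ord F$. If $j\geq r$, then $F\in\cc^rA[x_0,\ldots,x_c]\subseteq\I_1^{\,r}$ by (C).

Let $j<r$, and put $e=D-2j-q(r-j)\geq1$. For $|\beta|=j$ write $f_\beta=g^{r-j}f'_\beta$ with $f'_\beta\in A[u]$. By Lemma~\ref{bezout}(1),
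\[
\deg f'_\beta\leq\big[c(2j+e)-(c+2)j\big]+(r-j)(cq-a).
\]
For $0\leq i\leq cq-a$ there is a form $G_i$ of degree $q$ with $G_i^\flat\equiv u^ig$ modulo $(y)$, and $G_i\in\I_1$. Multiply $r-j$ of the $G_i$ by a form of degree $2j+e$ given by Lemma~\ref{lifting}. Taking an $A$-linear combination of such products, we obtain a form $F'\in\I_1^{\,r}$ of degree $D$ with $(F')^\flat\equiv F^\flat$ modulo $(y)^{j+1}$. Then $F-F'\in\I_r$ is zero or has order greater than $j$, and the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{resurgence}
Let $a\geq d\geq3$ and $\p=\p(g,h)$. Then $\rho(\p)=\rho_0$, the number in \eqref{rho}.
\end{theorem}

\begin{proof}
Let $n>\rho_0r$. By Lemma~\ref{degree bounds}, every nonzero form in $\I_n$ satisfies the hypotheses of Lemma~\ref{containment}. So $\I_n\subseteq\I_1^{\,r}$, and $\p^{(n)}\subseteq\p^r$ by Theorem~\ref{symbolic}. Thus $\rho(\p)\leq\rho_0$.

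For the converse, note that $\p^{(n)}\subseteq\p^r$ implies $\bar I_n\subseteq\bar I_1^{\,r}$. We derive two consequences.

First, $x_c^N\in J_n$ if and only if $cN\geq an$. A form in which a pure power of $x_c$ occurs has that power as its leading monomial. So, modulo $x_0,\ldots,x_{c-1}$, the ideal $I_n$ becomes $(x_c^{\lceil an/c\rceil})$. The containment therefore forces $qr\leq\lceil an/c\rceil$. Letting $n\to\infty$, we get $\rho(\p)\geq cq/a$.

Second, every $\nu_i$ takes the value $sa+b$ on the exponent of $x_bx_{b+2}\cdots x_c$. So if $n$ is a multiple of $sa+b$, then $I_n$ contains a nonzero form of degree $2n/\theta$. Dividing it by a power of $x_0$, we find a nonzero form of degree at most $2n/\theta$ in $\bar I_n$. Since $a>c$, the ideal $J_1$ contains no variable, and so $\bar I_1$ contains no linear form. The containment therefore forces $r\leq n/\theta$. Hence $\rho(\p)\geq\theta$.
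\end{proof}

For the curves of \cite{DM} we obtain $\rho(\p)=2(d-1)/d$. For $d=3$ and $a$ odd we recover the value $(a+1)/a$ found in \cite{dcruz2}.

\subsection{Waldschmidt constant}
For the rest of the paper $\p\subset T$ is the ideal of the monomial curve \eqref{curve}. Let $\indeg\p^{(n)}$ be the least weight of a nonzero homogeneous element of $\p^{(n)}$. The Waldschmidt constant is
\[
\gamma(\p)=\lim_{n\to\infty}\frac{\indeg\p^{(n)}}{n}=\inf_n\frac{\indeg\p^{(n)}}{n}.
\]
By Theorem~\ref{initial p}, $\indeg\p^{(n)}$ is the least value of $\wt\alpha=\sum(ha+im)\alpha_i$ on the monomials of $J_n$. So $\gamma(\p)$ is the minimum of $\wt\alpha$ over the real vectors $\alpha\geq0$ with $\nu_i(\alpha)\geq a$ for all $i$. We solve this problem for $h=1$ and $d\geq4$; for $d=3$ see \cite{DM,dcruz2}.

\begin{theorem}\label{waldschmidt}
Let $h=1$ and $a\geq d\geq4$. If $d=4$ and $m=1$, then $\gamma(\p)=2a+2-\dfrac{2}{a-2}$. In all other cases
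\[
\gamma(\p)=\min_{1\leq r\leq\lfloor c/2\rfloor}\Big(1+\frac1r\Big)(a+rm).
\]
\end{theorem}

\begin{proof}
Let $c=3$ and $m=1$. The monomial $x_0^{a-3}x_3^{a-2}$ lies in $J_{a-2}$ and has weight $2a^2-2a-6$. Comparing coefficients shows that
\[
(a^2-2a-6)\nu_0(\alpha)+a^2\nu_2(\alpha)\leq a(a-2)\wt\alpha\qquad\text{for }\alpha\geq0.
\]
Hence $\gamma(\p)=(2a^2-2a-6)/(a-2)$, as stated.

In the other cases let $\gamma_0$ be the stated minimum. For $2r\leq c$, the monomial $x_0x_2\cdots x_{2r}$ lies in $J_r$ and has weight $(r+1)(a+rm)$. So $\gamma(\p)\leq\gamma_0$. If $(c,a,m)=(4,5,1)$, then $\gamma_0=21/2$, and the reverse inequality follows from $13\nu_0+5\nu_1+45\nu_3\leq30\wt$. We exclude this case from now on.

Put $\delta_i=\gamma_0-a-im$, and let $e$ be the largest index $i\leq c$ with $\delta_i>0$. We claim that
\begin{equation}\label{delta}
\delta_e\leq m(a-e).
\end{equation}
If $e<c$, then $\delta_e\leq m$. If $e=c$, put $r=\lfloor c/2\rfloor$. Then $\delta_c\leq a/r+(r+1-c)m$, so it suffices to have $a\leq rm(a-r-1)$. If $a\geq2r+2$, this holds because $rm\geq2$. Otherwise $a=2r+1$ and $c=2r$, and the inequality fails only in the excluded case.

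Let $x^\alpha\in J_n$ and $k=|\alpha|-n$. The required inequality $\wt\alpha\geq\gamma_0n$ is equivalent to $\sum\delta_i\alpha_i\leq\gamma_0k$. Put $p_i=(i+1)k-\tau_{i-1}-\tau_i$. Then \eqref{tau} says that
\[
p_0\geq0\qquad\text{and}\qquad(a-i-1)p_{i+1}\geq(a-i-2)p_i\quad(0\leq i<c).
\]
In particular all $p_i$ are nonnegative. Comparing the coefficients of $k$ and of the $\tau_i$, we find
\[
k\sum_{i\leq e,\ i\text{ even}}\delta_i\ -\ \sum_{i\leq e}\delta_i\alpha_i=\delta_ep_e+(m-\delta_e)p_{e-1}+\delta_ep_{e-2}+(m-\delta_e)p_{e-3}+\cdots,
\]
where the sum ends with the term in $p_0$. By \eqref{delta}, for $i<e$ we have
\[
\delta_ep_{i+1}+(m-\delta_e)p_i\geq\Big(m-\frac{\delta_e}{a-i-1}\Big)p_i\geq0.
\]
Grouping the terms in pairs shows that the sum is nonnegative. With $r=\lfloor e/2\rfloor$ we conclude that
\[
\sum_i\delta_i\alpha_i\leq\sum_{i\leq e}\delta_i\alpha_i\leq k(r+1)(\gamma_0-a-rm)\leq k\gamma_0.\qedhere
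\]
\end{proof}

\begin{corollary}\label{unbounded}
For the curve with exponents $a,a+1,a+2,a+3$, where $a\geq4$, the algebra $\R_s(\p)$ needs a generator of degree at least $(a-2)/2$.
\end{corollary}

\begin{proof}
If $\R_s(\p)$ is generated in degrees at most $N$, then $\gamma(\p)=\indeg(\p^{(n)})/n$ for some $n\leq N$. Thus $n\gamma(\p)$ is an integer, and $a-2$ divides $2n$.
\end{proof}

\subsection{Regularity}
As in \cite{DM}, the regularity of a weighted graded $T$-module $M$ is the largest value of $j-i$ with $[\operatorname{Tor}^T_i(M,\kk)]_j\neq0$.

\begin{theorem}\label{regularity}
Let $d\geq3$ and $a\geq2d-2$. For all $n\geq1$,
\[
\reg(T/\p^{(n)})=ha\left\lceil\frac{an-1}{c}\right\rceil+m(an-1)+\sum_{i=1}^c(ha+im-1).
\]
\end{theorem}

\begin{proof}
Since $z$ is a nonzerodivisor, $T/\p^{(n)}$ has the same graded Betti numbers as the $\bar P$-module $M=\bar P/\bar I_n$, which has finite length. If $N$ is the largest weight occurring in $M$, the Koszul complex shows that $\reg M=N+\sum_{i=1}^c(\wt x_i-1)$.

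By \eqref{colength}, $M\cong\bigoplus_DE_D/E_{D-1}$, where $E=\kk[u,y]/(u^a,y)^n$. Grade $E$ by $w(u)=1$ and $w(y_i)=i$. An element of $E_D/E_{D-1}$ of degree $w$ has weight $haD+mw$ in $M$. A basis of $E$ is formed by the $u^sy^\beta$ with $j=|\beta|\leq n-1$ and $s\leq a(n-j)-1$. These all have $w\leq an-1$.

Put $D_0=\lceil(an-1)/c\rceil$. Since $a\geq2c\geq c+2$, each basis element satisfies $D_0\geq2j+1$ and $s\leq cD_0-(c+2)j$. By Lemma~\ref{lifting} and descending induction on $j$, we get $E_{D_0}=E$. Hence $N\leq haD_0+m(an-1)$.

Modulo $(y)$, the space $E_{D_0-1}$ contains only polynomials in $u$ of degree at most $c(D_0-1)<an-1$. So $u^{an-1}\notin E_{D_0-1}$, and the bound on $N$ is attained.
\end{proof}

Some lower bound on $a$ is needed here. For $a=d=3$ and $h=m=1$, the formula of \cite{DM} has slope $8$ in $n$, whereas the expression above has slope $15/2$.

\end{document}
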